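\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rey}{{\rm Re}}
\newcommand{\vv}{{\bf v}}
\newcommand{\UU}{{\bf U}}
\newcommand{\zz}{\hat{\bf z}}
\newcommand{\oV}{\omega_{\rm V}}
\newcommand{\oK}{\omega_{\rm K}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Optimal Vinen law and the phase diagram of superfluid turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the coarse-grained equation of a superfluid with the full
nonlinear mutual friction, of strength $q$, and with an effective
viscosity $\nu$ proportional to the circulation quantum $\kappa$. No
statistical closure is used. For counterflow $U$ along the axis of
rotation, we prove that the vortex density of every stationary state
obeys $\kappa n\le\max(2\Omega,\,qU^2/4\nu)$, and that the dissipation is
at most $(4/27)q^2U^4/\nu$. Exact helical solutions trace the entire
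boundary of the allowed region in the density--dissipation plane, however
slow the rotation. The Vinen and Gorter--Mellink laws thus appear as
optimal bounds. For stirred flows we recover the line $q^2\Rey\sim1$
proposed by Volovik, with a different meaning. Below it, a flow that
dissipates the Kolmogorov power $U^3/R$ has a cascade with constant flux.
Above it, the Kolmogorov and Vinen densities are the lower and upper
limits of an interval which exact solutions span. There the density of
vorticity and the dissipation have no bound independent of $\kappa$,
contrary to the theories that replace the friction by linear damping.
\end{abstract}

\section{Introduction}

A superfluid whose normal component is at rest, as in $^3$He-B, loses
energy through the friction on its vortices. The flow depends on the
friction parameter $q$ and on $\Rey_s=UR/\kappa$, where $U$ and $R$ are
the velocity and size of the large-scale motion and $\kappa$ is the
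circulation quantum. For $q\ll1$, Volovik \cite{V03} proposed two
turbulent states, with vortex densities
\begin{equation}
 n_{\rm K}\sim\frac{U}{q\kappa R},\qquad
 n_{\rm V}=\lambda^2\frac{U^2}{\kappa^2}.
 \label{two}
\end{equation}
The classical Kolmogorov state was placed at $q^2\Rey_s>1$, and the quantum
state of Vinen \cite{Vinen57} at $q^2\Rey_s<1$. The coefficient $\lambda$
was left open, with the remark that the densities match on the boundary
only if $\lambda^2=q$.

L'vov, Nazarenko and Volovik \cite{LNV} corrected the spectrum of the
classical state (see also \cite{V04,Vinen05}). They kept both the boundary
and the value of $n_{\rm K}$. Below the boundary they left two scenarios:
a cascade unaffected by friction, or a Vinen state with no cascade. Their
theory was extended and tested numerically by Biferale et al.\
\cite{Biferale}. In Refs.~\cite{LNV,Biferale} the friction is replaced by
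a linear damping with a uniform rate, and the analytic spectra rest on a
closure for the energy flux.

Here we make neither approximation, and obtain the following.

(i) In a stirred flow, the vortex density is bounded from both sides. For
$q^2\Rey\ll1$, where $\Rey=UR/\nu$, the bounds are of the same order and
the energy flux is constant. This selects the first scenario of
Ref.~\cite{LNV}. We assume here, as Ref.~\cite{V03} does, that the flow
dissipates a power of order $U^3/R$ at least (Sec.~3).

(ii) In uniform axial counterflow, we find the optimal bounds on the vortex
density and on the dissipation at each density, with no assumption on the
state of the flow. In particular, the largest possible Vinen coefficient
is $\lambda^2=q\kappa/4\nu$. This is the main result (Sec.~4).

(iii) For $q^2\Rey\gg1$, which has been regarded as the classical region,
there are exact solutions with densities ranging from $n_{\rm K}$ up to
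$n_{\rm V}\gg n_{\rm K}$. The linear damping removes them (Sec.~5).

\section{Coarse-grained equation and its balance relations}

We work in the frame of the normal component, which may rotate with angular
velocity $\Omega\zz$, and write $B=2\Omega\ge0$. Let $\alpha>0$ and
$\alpha'<1$ be the mutual friction coefficients. With time rescaled by
$1-\alpha'$ and $q=\alpha/(1-\alpha')$, the equation is
\begin{equation}
 \partial_t\vv+\nabla\mu=\vv\times\vec\omega-q\,\omega\,\vv_\perp
 +\nu\nabla^2\vv+{\bf f},\qquad
 \vec\omega=B\zz+\nabla\times\vv ,
 \label{eq}
\end{equation}
with $\nabla\cdot\vv=0$. Here $\omega=|\vec\omega|$ and
$\hat\omega=\vec\omega/\omega$. The subscript $\perp$ denotes the part of a
vector normal to the local $\vec\omega$, so that
$-\omega\vv_\perp=\hat\omega\times(\vec\omega\times\vv)$ is exactly the
friction term of Ref.~\cite{V03}. It is zero where $\omega=0$. The fields
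$\vv$ and $\mu$ are periodic in a box of arbitrary dimensions. Three points
complete the formulation.

(1) The circulation quantum enters through the effective viscosity $\nu$,
which represents the losses at the intervortex distance \cite{VN}. This
term is absent in Ref.~\cite{V03} and present in the later models
\cite{Biferale,Boue}. It ends a cascade at the scale where $v_rr\sim\nu$.
The choice $\nu\sim\kappa$ therefore reproduces the quantum cutoff of
Refs.~\cite{V03,LNV}, and then $\Rey\sim\Rey_s$. Another estimate is
$\nu\sim q\kappa$ \cite{Boue}. We keep $\nu>0$ arbitrary.

(2) The force is steady, and its wave vectors satisfy $|{\bf k}|\le1/R$.
The large-scale flow $\UU({\bf r})$ is the part of the time-averaged
velocity that has the same wave vectors as the force, and $U=\max|\UU|>0$.
We also allow a uniform force ${\bf f}(t)$ adjusted to hold the mean
velocity at a constant value $\UU$. This is uniform counterflow, driven by
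a gradient of the chemical potential.

(3) A stationary state means any classical solution with bounded energy,
steady or chaotic. Brackets denote its average over the box and over a
long time, taken along a subsequence if necessary. We put
\begin{equation}
 \epsilon=\av{{\bf f}\cdot\vv}=\av{{\bf f}\cdot\UU},\qquad
 \omega_0=\av{\omega^2}^{1/2},\qquad V=\av{v^4}^{1/4},
\end{equation}
and define the vortex density by $n=\omega_0/\kappa$, as in
Ref.~\cite{Boue}. Note that $\av{|\nabla\times\vv|^2}=\omega_0^2-B^2$. The
characteristic values will be
\begin{equation}
 \oK=\frac{U}{qR},\qquad \oV=\frac{qU^2}{4\nu},\qquad
 \epsilon_{\rm V}=\frac4{27}\frac{q^2U^4}{\nu}.
 \label{scales}
\end{equation}

We follow the method of Doering and Foias for classical liquids \cite{DF},
which combines the energy balance with a large-scale projection of the
momentum equation. Multiplying Eq.~(\ref{eq}) by $\vv$ and averaging gives
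\begin{equation}
 \epsilon=q\av{\omega v_\perp^2}+\nu(\omega_0^2-B^2).
 \label{E}
\end{equation}
Multiplying it by $\UU$ gives
\begin{equation}
 \epsilon=q\av{\omega\,\UU_\perp\cdot\vv_\perp}+P,\qquad
 P=-\av{v_iv_j\partial_iU_j}+\nu\av{\partial_iU_j\,\partial_iU_j}.
 \label{M}
\end{equation}
In the terms linear in $\vv$ we have replaced $\vv$ by $\UU$, which is
allowed by the orthogonality of Fourier modes. In particular, the Coriolis
term drops out.

For uniform counterflow $P=0$. In general, for a unit vector ${\bf e}$, the
function ${\bf e}\cdot\UU({\bf r}+s{\bf e})$ of $s$ is bounded by $U$ and
contains no frequency above $1/R$. By Bernstein's inequality its derivative
is at most $U/R$ in magnitude. Hence
\begin{equation}
 |e_ie_j\partial_iU_j|\le\frac UR,\qquad
 P\le P_0\equiv\frac{UV^2}{R}+\frac{\nu U^2}{R^2}.
 \label{P}
\end{equation}

\section{Kolmogorov cascade}

Let us first bound the vorticity. Subtract Eq.~(\ref{M}) from
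Eq.~(\ref{E}), and use
$\vv_\perp\cdot(\UU_\perp-\vv_\perp)\le U^2/4$ and
$\av\omega\le\omega_0$. The result is
$\omega_0^2\le\oV\omega_0+B^2+P_0/\nu$. On the other hand, Eq.~(\ref{E})
and the Cauchy--Schwarz inequality give
$\epsilon\le qV^2\omega_0+\nu\omega_0^2$, where one of the two terms must
be at least $\epsilon/2$. Thus every stationary state satisfies
\begin{equation}
 \min\left(\sqrt{\frac{\epsilon}{2\nu}},\ \frac{\epsilon}{2qV^2}\right)
 \le\omega_0\le\oV+\sqrt{B^2+\frac{P_0}{\nu}} .
 \label{general}
\end{equation}

To bound the dissipation, take four times Eq.~(\ref{M}) minus three times
Eq.~(\ref{E}). Since $4\UU_\perp\cdot\vv_\perp-3v_\perp^2\le4U^2/3$,
\begin{equation}
 \epsilon\le4P_0+3\nu B^2+\tfrac43qU^2\omega_0-3\nu\omega_0^2
 \le4P_0+3\nu B^2+\epsilon_{\rm V}.
 \label{diss}
\end{equation}
The term $4P_0$ has the form known for a classical liquid. The friction
adds $\epsilon_{\rm V}=(4/27)\,q^2\Rey\,U^3/R$.

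Now consider developed turbulence, by which we mean that $\Rey\gg1$ and
\begin{equation}
 V\le c_1U,\qquad B\le c_2\frac UR,\qquad \epsilon\ge c_3\frac{U^3}{R},
 \label{H}
\end{equation}
with fixed constants $c_1,c_2,c_3$. Then Eq.~(\ref{general}) becomes
\begin{equation}
 \min\left(\sqrt{\frac{c_3\Rey}{2}},\ \frac{c_3}{2c_1^2q}\right)
 \le\frac{\omega_0R}{U}\le
 \frac{q\Rey}{4}+\sqrt{c_1^2\Rey+c_2^2+1}.
 \label{wedge}
\end{equation}
Both sides change their behavior at $q^2\Rey\sim1$. Below this line both
are of order $\Rey^{1/2}$. Above it they give
$\oK\lesssim\omega_0\lesssim\oV$.

Below the line one can say more. Eq.~(\ref{E}) implies
$\omega_0\le B+\sqrt{\epsilon/\nu}$. The fraction of the power taken by
friction is therefore at most
\begin{equation}
 \delta\equiv\frac{qV^2\omega_0}{\epsilon}\le
 c_1^2\left(\frac{c_2q}{c_3}+\sqrt{\frac{q^2\Rey}{c_3}}\right),
 \label{delta}
\end{equation}
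and $(1-\delta)\epsilon\le\nu(\omega_0^2-B^2)\le\epsilon$.

The energy flux can be estimated as in the Navier--Stokes theory
\cite{FMRT}. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[0,1]$
and to $0$ beyond $2$. Let $\vv^K$ be the velocity with its Fourier modes
multiplied by $\chi(|{\bf k}|/K)$. This is a convolution with a kernel whose
$L^1$ norm $C$ does not depend on $K$, so that
$\av{|\vv^K|^4}^{1/4}\le CV$. The inertial flux through the wave number $K$
is $\Pi(K)=-\av{\vv^K\cdot(\vv\times\vec\omega)}$. For $K\ge1/R$,
multiplication of Eq.~(\ref{eq}) by $\vv^K$ gives
\[
 \epsilon-\Pi(K)=q\av{\omega\,\vv^K\cdot\vv_\perp}
 +\nu\av{\partial_iv^K_j\,\partial_iv_j}.
\]
By H\"older's inequality the first term is at most $CqV^2\omega_0$ in
magnitude. The second lies between $0$ and $4\nu K^2V^2$. Hence
\begin{equation}
 \left|\frac{\Pi(K)}{\epsilon}-1\right|\le
 C\delta+\frac{4c_1^2}{c_3}\frac{(KR)^2}{\Rey}.
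 \label{flux}
\end{equation}
{\it For $q^2\Rey\ll1$, every state obeying (\ref{H}) has a cascade with
constant flux in the range $1\le KR\ll\Rey^{1/2}$, and its vortex density
is $\kappa^{-1}\sqrt{\epsilon/\nu}$ to leading order.}

\section{Vinen law}

We turn to uniform counterflow along the axis, $\UU=U\zz$, and drop the
assumptions (\ref{H}). The simplest state is the array of straight
vortices, with $\vv=\UU$, $\omega_0=B$ and $\epsilon=0$. Its linear
instability was explained by Glaberson, Johnson and Ostermeier \cite{GJO}.
The states beyond the threshold have been studied in experiments and in
simulations of vortex filaments \cite{SBD,TAB,Prague}. For Eq.~(\ref{eq})
we prove the following.

\medskip
{\it Every stationary state with $\omega_0>B$ satisfies
\begin{equation}
 \omega_0\le\oV,\qquad \epsilon_-\le\epsilon\le\epsilon_+,\qquad
 \epsilon_\pm=\frac{qU^2(\omega_0^2-B^2)}{2\omega_0}
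 \left(1\pm\sqrt{1-\frac{\omega_0}{\oV}}\right).
 \label{main}
\end{equation}
Conversely, if $0<B<\omega_0\le\oV$, each of the values $\epsilon_\pm$ is
attained by an exact solution with this $\omega_0$ and a suitable period
along the axis.}
\medskip

To derive the bounds, consider
\[
 X=q\av{\omega U_\perp^2}=qU^2\av{\omega-\omega_z^2/\omega}.
\]
The mean of $\omega_z$ is $B$, so the Cauchy--Schwarz inequality gives
$B^2\le\av\omega\av{\omega_z^2/\omega}$. Together with
$\av\omega\le\omega_0$ this yields
\begin{equation}
 X\le X_0\equiv qU^2\,\frac{\omega_0^2-B^2}{\omega_0}.
 \label{X}
\end{equation}
Apply the same inequality to Eq.~(\ref{M}), where now $P=0$, and then use
Eq.~(\ref{E}):
\[
 \epsilon^2\le X\,q\av{\omega v_\perp^2}
 \le X_0\left[\epsilon-\nu(\omega_0^2-B^2)\right].
\]
Since $\nu(\omega_0^2-B^2)=X_0\omega_0/4\oV$, this is
\begin{equation}
 \left(\epsilon-\frac{X_0}{2}\right)^2\le
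 \frac{X_0^2}{4}\left(1-\frac{\omega_0}{\oV}\right).
\end{equation}
As $X_0>0$, all the inequalities in (\ref{main}) follow.

For the converse we use a circularly polarized wave. Such waves of finite
amplitude are familiar solutions for a rotating ideal liquid
\cite{Greenspan}. They keep their form under the nonlinear friction because
$\omega$ is uniform in them. Put
\begin{equation}
 \vv=U\zz+A(t)\,{\bf e},\qquad
 {\bf e}=(\cos\psi,-\sin\psi,0),\qquad \psi=k(z-ct),
 \label{wave}
\end{equation}
with $c=U-B/k$. Since $\nabla\times{\bf e}=k{\bf e}$,
\[
 \vec\omega=B\zz+kA{\bf e},\qquad \omega^2=B^2+k^2A^2,\qquad
 \vv=\vec\omega/k+c\zz .
\]
The last relation gives both nonlinear terms:
\begin{equation}
 \vv\times\vec\omega=ckA\,\zz\times{\bf e}=A\,\partial_t{\bf e},\qquad
 -q\omega\vv_\perp=\frac{qc}{\omega}\left(BkA\,{\bf e}-k^2A^2\zz\right).
 \label{terms}
\end{equation}
Thus Eq.~(\ref{eq}) holds, with constant $\mu$, if
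\begin{equation}
 \dot A=A\left(\frac{qB(kU-B)}{\sqrt{B^2+k^2A^2}}-\nu k^2\right),\qquad
 {\bf f}=qc\,\frac{\omega^2-B^2}{\omega}\,\zz .
 \label{ode}
\end{equation}
Write $k=B/(yU)$ with $0<y<1$, so that $c=(1-y)U$. The bracket in
Eq.~(\ref{ode}) vanishes for
\begin{equation}
 \omega_0=4y(1-y)\,\oV,\qquad
 A=yU\sqrt{\frac{\omega_0^2}{B^2}-1},\qquad
 \epsilon=(1-y)X_0 .
 \label{family}
\end{equation}
This solution exists whenever the resulting $\omega_0$ exceeds $B$. For a
given $\omega_0$ the two roots are
$1-y=\frac12(1\pm\sqrt{1-\omega_0/\oV})$. They give
$\epsilon=\epsilon_\pm$, which completes the proof.

Several consequences and extensions follow.

(1) The vortex density obeys
\begin{equation}
 n\le\max\left(\frac{2\Omega}{\kappa},\ \lambda^2\frac{U^2}{\kappa^2}\right),
 \qquad \lambda^2=\frac{q\kappa}{4\nu},
 \label{Vinen}
\end{equation}
and the second value is attained at $y=1/2$. This is the Vinen law. The
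rotation supplies the vortex lines that are wound into helices, but the
final density does not depend on it. For $\nu\sim\kappa$ we obtain
$\lambda^2\sim q$, the relation needed for the matching in
Ref.~\cite{V03}.

(2) Any allowed $\omega_0$ can be written as $4y(1-y)\oV$ with $y\le1/2$.
Then $\epsilon_+\le y(1-y)^2q^2U^4/\nu$, which is largest at $y=1/3$. The
mean driving force therefore obeys
\begin{equation}
 \av{f_z}=\frac\epsilon U\le\frac4{27}\frac{q^2U^3}{\nu}.
 \label{GM}
\end{equation}
This is the cubic law of Gorter and Mellink \cite{GM}. The wave with
$y=1/3$ has $\epsilon=\epsilon_{\rm V}[1-(9B/8\oV)^2]$, so the constant
$4/27$ cannot be lowered.

(3) The array attracts disturbances of any size up to its linear
threshold. Let $E(t)$ be the spatial mean of $|\vv-\UU|^2/2$. Eq.~(\ref{X})
also holds for spatial means at a fixed time, and for these means
\begin{equation}
 \dot E=q\av{\omega\,\vv_\perp\cdot(\UU_\perp-\vv_\perp)}
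 -\nu(\omega_0^2-B^2)
 \le-\nu(\omega_0^2-B^2)\left(1-\frac{\oV}{\omega_0}\right).
\end{equation}
Moreover $\omega_0^2-B^2\ge2k_1^2E$, where $k_1$ is the lowest nonzero wave
number in the box. If $\oV\le B$, the right-hand side is a decreasing
function of $\omega_0$ and is negative for $E>0$, so $E\to0$. If $\oV>B$,
Eq.~(\ref{ode}) shows that a small wave with $k=2B/U$ grows, provided it
fits into the box. The common threshold is $U_c=2\sqrt{2\Omega\nu/q}$. It
has the form found in Ref.~\cite{GJO}, with $\nu/q$ in place of the
line-tension coefficient.

(4) The bracket in Eq.~(\ref{ode}) decreases with $A$, so every nonzero
initial amplitude tends to the value (\ref{family}) when that solution
exists. The wave of maximal density is also linearly stable against all
disturbances that depend only on $z$. To see this, put $\zeta=v_x-iv_y$ and
denote $\partial_z$ by a prime. For such flows Eq.~(\ref{eq}) reads
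\[
 \partial_t\zeta+U\zeta'-iB\zeta=\nu\zeta''
 -q\,\frac{B^2\zeta+iUB\zeta'+\frac12\zeta'(|\zeta|^2)'}
 {\sqrt{B^2+|\zeta'|^2}} .
\]
Substitute $\zeta=Ae^{i\psi}(1+a+ib)$ with small real $a$ and $b$. At
$y=1/2$ one has $qUB/\oV=2\nu k$. In the frame moving with velocity $U$,
\[
 \partial_ta=\nu a''-g\,(a+b'/k),\qquad \partial_tb=\nu b''-h\,a',
\]
where $g=\nu k^2(1-B^2/\oV^2)>0$ and $h=qkA^2/\oV>0$. For a mode
$e^{ipz+\gamma t}$, the quantity $s=\gamma+\nu p^2$ satisfies
$s^2+gs+ghp^2/k=0$. All modes therefore decay, apart from the constant
shift of the phase.

(5) Line tension does not alter the optimal constants. It replaces $\vv$ by
${\bf w}=\vv+\beta\nabla\times\hat\omega$, with constant $\beta>0$, in the
first two terms on the right of Eq.~(\ref{eq}) \cite{Sonin}. Suppose that
$\omega$ has no zeros, so that ${\bf w}$ is defined. The energy density is
now $v^2/2+\beta\omega$, and its balance is found by multiplying the
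equation by ${\bf w}$. One has
\[
 \av{\hat\omega\cdot\nabla^2\vec\omega}=-\av{\omega|\nabla\hat\omega|^2}\le0,
 \qquad
 \av{(\nabla\times\hat\omega)\times\vec\omega}
 =\av{(\vec\omega\cdot\nabla)\hat\omega}=0 .
\]
Hence $\epsilon\ge q\av{\omega w_\perp^2}+\nu(\omega_0^2-B^2)$ and
$\epsilon=q\av{\omega\,\UU_\perp\cdot{\bf w}_\perp}$, which is all that the
derivation of (\ref{main}) needs. The wave (\ref{wave}) remains a solution,
since ${\bf w}-c\zz$ is parallel to $\vec\omega$ for
$c=U-B/k-\beta kB/\omega$. Its stationarity condition $qBc=\nu k\omega_0$
becomes
\[
 \omega_0=4y(1-y)\,\oV-\frac{q\beta B^2}{\nu\omega_0}.
\]
As $B\to0$ at fixed $y$, the larger root and its dissipation tend to the
values without tension. The constants in Eqs.~(\ref{Vinen}) and (\ref{GM})
thus remain optimal.

\section{Crossover between the two laws}

The ratio of the two characteristic vorticities is
\begin{equation}
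 \frac{\oV}{\oK}=\frac{q^2\Rey}{4}.
\end{equation}
This gives the line of Ref.~\cite{V03} an exact meaning. By item (3) of
Sec.~4, an array with the Kolmogorov density, $B=\oK$, is stable in an axial
counterflow $U$ for $q^2\Rey\le4$ and unstable above. The Vinen law takes
over on the side that was assigned to the classical state.

The same occurs at slow rotation. Take $\Omega=U/R$ and a cubic box of side
$2\pi R$. Then $k=m/R$ with integer $m$, $y=2/m$, and the array loses
stability at $q\Rey=8$. Eq.~(\ref{family}) gives
\begin{equation}
 \frac{\omega_0}{\oK}=q^2\Rey\;\frac2m\left(1-\frac2m\right).
\end{equation}
Let $q\le1/4$ and $q^2\Rey>4$. The solution with $m=4$ has $\omega_0=\oV$.
Each increase of $m$ by one lowers $\omega_0$ by a factor of at most $5/4$,
and solutions exist down to $B\le\oK/2$. Those with $\omega_0\ge\oK$ have
$\epsilon\ge\frac38(\omega_0/\oK)U^3/R$. {\it Exact solutions with the same
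$q$, $\nu$, $U$, $R$ and $\Omega$ thus span the interval from $\oK$ to
$\oV$.}

Near the upper end of this interval the wave amplitude is much larger than
$U$. The departure from the classical law does not depend on this. For
$B<\oV$ choose $y=\frac12\sqrt{B/\oV}$. Then Eq.~(\ref{family}) gives
\begin{equation}
 \omega_0=2\sqrt{B\oV}-B,\qquad A<U .
 \label{bounded}
\end{equation}
For $B=2U/R$, round $k$ up to the next multiple of $1/R$, which preserves
$A<U$. When $\Rey\to\infty$ at fixed $q$,
\begin{equation}
 |\vv|\le\sqrt2\,U,\qquad
 \frac{\omega_0}{\oK}\simeq\frac{\epsilon R}{U^3}\simeq\sqrt{2q^3\Rey}
 \to\infty .
 \label{nolimit}
\end{equation}
These flows satisfy (\ref{H}). Therefore no bound on $\kappa n$ or on
$\epsilon$ in terms of $q$, $U$ and $R$ alone can hold as $\kappa\to0$,
even at bounded velocity.

The waves are within the range of the coarse-grained description. With
$l=n^{-1/2}$ the intervortex distance, Eq.~(\ref{ode}) gives
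\[
 (kl)^2=\frac{q\kappa}{\nu}\,\frac{B^2}{\omega_0^2}\,\frac{1-y}{y}.
\]
For $\nu\gtrsim q\kappa$ and $B\ll\oV$ this is small, both at $y=1/2$ and
for the solution (\ref{bounded}). Locally aligned vortices can thus obey the
Vinen law.

Let us see why these states are absent from Refs.~\cite{LNV,Biferale}.
There the friction is $-\Gamma\vv$, with a constant $\Gamma=q\omega_0$. Put
${\bf u}=\vv-\UU$, and suppose that $(\UU\cdot\nabla)\UU$ is a gradient, as
it is for a uniform, a parallel shear or a Beltrami flow. The difference of
the two balance relations is then
\begin{equation}
 \Gamma\av{u^2}+\nu\av{|\nabla{\bf u}|^2}
 =-\av{u_iu_j\partial_iU_j}\le\frac UR\av{u^2}.
\end{equation}
Either ${\bf u}=0$, or $\omega_0\le\oK$ for every $\nu$. For uniform
counterflow only ${\bf u}=0$ is possible. The linear damping thus confines
these flows to the lower end of the interval (\ref{wedge}). It takes energy
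from every mode, whereas the true friction also passes energy from the
counterflow directly to smaller scales, as Eq.~(\ref{terms}) shows.

The resulting phase diagram is given in Table~\ref{tab}. The boundary is at
$q^2\Rey_s\sim1$ if $\nu\sim\kappa$, and at $q\Rey_s\sim1$ if
$\nu\sim q\kappa$.

\begin{table}[ht]
\centering
\begin{tabular}{p{0.27\linewidth}p{0.3\linewidth}p{0.3\linewidth}}
\hline
 & $q^2\Rey\ll1$ & $q^2\Rey\gg1$\\
\hline
Ref.~\cite{V03} & Vinen state & $\omega_0\sim\oK$\\
Ref.~\cite{LNV} & cascade or Vinen state & $\omega_0\sim\oK$\\
Eq.~(\ref{eq}) under (\ref{H}) & constant flux,
 $\omega_0\simeq\sqrt{\epsilon/\nu}$ & $\oK\lesssim\omega_0\lesssim\oV$\\
Eq.~(\ref{eq}), axial counterflow & $\max\omega_0=\oV\ll\oK$ &
 $\max\omega_0=\oV\gg\oK$\\
\hline
\end{tabular}
\caption{Vortex states on the two sides of the line $q^2\Rey\sim1$, for
$\nu\sim\kappa$. In the last row $\Omega=U/R$ and $q\Rey>8$.}
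\label{tab}
\end{table}

\section{Discussion}

The two laws (\ref{two}) were thought to require different equations
\cite{V04}. We have obtained both from one coarse-grained equation. Above
the line $q^2\Rey\sim1$, the Kolmogorov density is the least that can
dissipate the power $U^3/R$, and the Vinen density is the most that the
counterflow can sustain. Below the line, solutions obeying the Vinen law
still exist, but their dissipation is much less than $U^3/R$, and a flow
that dissipates this power must do so through a cascade.

These are statements about Eq.~(\ref{eq}), in which the effective viscosity
is a model for the discrete vortices. The results of Sec.~4 need no further
hypothesis. Eqs.~(\ref{wedge})--(\ref{flux}) use the conditions (\ref{H}),
which we have not derived. The onset of turbulence at $q\sim1$ after the
injection of a few vortices \cite{Finne} is a different problem and is not
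treated here.

The solutions that attain the bounds are ordered waves. Their stability
against three-dimensional disturbances is unknown, and we have not shown
which density a chaotic flow selects within the allowed interval. It also
remains open whether $\omega_0\sim\oV$ can be reached with no rotation at
all, or with slow rotation and $V\sim U$. A simulation of Eq.~(\ref{eq})
with the local friction could test the selection. Growth of
$\omega_0/\oK$ without limit as $\Rey$ increases at fixed $q$ would
distinguish it from the model with linear damping.

\end{document}
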